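\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Lower and upper Lie dimension subgroups of integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a group and let $\gamma_n(G)$ be the $n$-th term of its lower central series. The lower and upper Lie powers of the ring $\Z G$ define the Lie dimension subgroups $D_{[n]}(G)$ and $D_{(n)}(G)$, and $\gamma_n(G)\subseteq D_{[n]}(G)\subseteq D_{(n)}(G)$.

In 1972 Sandling showed that these three subgroups coincide for $n\le 6$. Since 1991 it has been known that both Lie dimension subgroups can exceed $\gamma_n(G)$ for $n\ge 9$. We settle the question whether they can differ from each other: for every $n\ge 7$ there is a finite $2$-group in which both inclusions are strict. For $n=7,8$ this also disproves the published equality $D_{(n)}(G)=\gamma_n(G)$. Moreover, for every prime $p$ and all large odd $n$ there is a finite $p$-group with $D_{(n+p-2)}(G)\nsubseteq D_{[n]}(G)$.
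\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative ring with $1$. Write $[a,b]=ab-ba$ for ring commutators and $(g,h)=g^{-1}h^{-1}gh$ for group commutators; longer commutators are left-normed. For $n\ge 2$, the \emph{lower Lie power} $A^{[n]}$ is the ideal generated by the commutators of length $n$. The \emph{upper Lie powers} are given by $A^{(1)}=A$ and $A^{(n+1)}=[A^{(n)},A]A$. The lower (or restricted) and upper \emph{Lie dimension subgroups} of a group $G$ are
\[
D_{[n]}(G)=G\cap \bigl(1+\Z G^{[n]}\bigr),\qquad D_{(n)}(G)=G\cap \bigl(1+\Z G^{(n)}\bigr).
\]
They satisfy
\begin{equation}\label{chain}
\gamma_n(G)\subseteq D_{[n]}(G)\subseteq D_{(n)}(G),
\end{equation}
where the first inclusion is a theorem of Gupta and Levin \cite{GL83}. For background see \cite{Gupta96,Hurley02} and \cite[Chapter 2]{MP09}. We are concerned with the following question.

\begin{problem}\label{problem}
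Is $D_{[n]}(G)=D_{(n)}(G)$ for all groups $G$ and all $n$? If not, for which $n$ does this equality hold in every group?
\end{problem}

\noindent
Small values of $n$ were dealt with by Sandling in 1972.

\begin{theorem}[see \cite{Sandling72}]\label{sandling}
If $2\le n\le 6$ then $D_{(n)}(G)=\gamma_n(G)$ for every group $G$.
\end{theorem}

In 1991 Hurley and Sehgal \cite{HS91} found groups with $D_{(n)}(G)\ne\gamma_n(G)$ for $n\ge 9$ and with $D_{[n]}(G)\ne\gamma_n(G)$ for $n\ge 14$. Gupta and Srivastava \cite{GS91} lowered $14$ to $9$. As far as we know, no group with $D_{[n]}(G)\ne D_{(n)}(G)$ has been found before. The next theorem, together with Theorem \ref{sandling}, answers Problem \ref{problem} completely.

\begin{theorem}\label{main1}
For every $n\ge 7$ there is a finite $2$-group $G$ such that
\[
\gamma_n(G)\subsetneq D_{[n]}(G)\subsetneq D_{(n)}(G).
\]
\end{theorem}

Thus each inclusion in (\ref{chain}) is an equality for all groups exactly when $n\le 6$. For $n=7,8$ this contradicts a published statement; see Remark 1 below. The difference between the two series is not confined to the prime $2$, and no fixed shift of the index removes it.

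\begin{theorem}\label{main2}
Let $p$ be a prime. For every sufficiently large odd $n$ there is a finite $p$-group $G$ such that $D_{(n+p-2)}(G)\nsubseteq D_{[n]}(G)$.
\end{theorem}

In both theorems the two series are separated by means of an embedding theorem, which needs some terminology. A \emph{weighted group} is a finite group $H$ with a finite family of generators $h_i$, possibly redundant, and positive integers $\nu_i$ called their weights. Put $c_i=h_i-1\in\Z H$. A \emph{monomial} is a formal product of factors $[c_{i_1},\dots ,c_{i_k}]$ with $k\ge 1$; for $k=1$ the factor is just $c_{i_1}$. Such a factor has \emph{weight} $\nu_{i_1}+\dots+\nu_{i_k}+k-1$, and the weight of a monomial is the sum of the weights of its factors. A monomial is \emph{$n$-exceptional} if it has the form $c_{i_1}c_{i_2}\cdots c_{i_r}$, where the indices are distinct, all $\nu_{i_j}$ are odd and
\begin{equation}\label{exc}
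(\nu_{i_1}-1)+\dots+(\nu_{i_r}-1)\le n-3 .
\end{equation}

\begin{theorem}\label{main3}
Let $n\ge 3$ and let $H$ be a weighted $p$-group. Let $\varphi$ be an additive map from $\Z H$ to a finite abelian $p$-group which vanishes on every monomial of weight at least $n-1$ that is not $n$-exceptional. Then $H$ is a subgroup of a finite $p$-group $G$ with the following properties:

i) $h_i\in\gamma_{\nu_i+1}(G)$ for all $i$;

ii) $\varphi$ vanishes on $\Z H\cap\Z G^{[n]}$.
\end{theorem}

\bigskip
\noindent
\textbf{Remarks.}
1. The equality $D_{(n)}(G)=\gamma_n(G)$ for $n=7,8$ was asserted by Gupta and Tahara \cite{GT93}. By Theorem \ref{main1} it is false. We have not examined their proof. The counterexamples are verified in Lemmas \ref{form}--\ref{first}, which are independent of Theorem \ref{main3}.

2. The idea behind Theorem \ref{main3} is due to Deryabina and Krasilnikov \cite{DK17}. They showed that a product of commutators of even lengths $m$ and $m'$ need not lie in $A^{[m+m'-1]}$, although it always lies in $A^{(m+m'-1)}$. Their ring $A$ is a tensor product of two algebras with central commutators, in which a long commutator has to use the two factors in turn. Lemma \ref{tensor} is a filtered form of their computation, and the elements $v_{ij}$ below are theirs. What is new in Theorem \ref{main3} is that the commutators may be subject to prescribed relations. This makes it possible for the surviving product to represent a group element.

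3. Our basic group of class $2$ is modelled on the example of Rips \cite{Rips72}. The adjunction of roots, and the use of exponents with unique sums to trade powers of $p$ for weight, appear in the work of Bartholdi and Mikhailov \cite{BM23} on ordinary dimension subgroups. In the proof of Theorem \ref{main2}, Jacobson's formula plays the same part as in Cohn's paper \cite{Cohn63}.

4. Over fields the known results point the other way. The lower and upper Lie nilpotency indices of a Lie nilpotent group algebra agree in characteristic $p>3$, by Bhandari and Passi \cite{BP92}. A recent preprint of Gildea \cite{Gildea26} extends this to $p=2,3$ for finite $p$-groups over finite fields.

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

We begin with three constructions of filtered rings. Tensor products are over $\Z$ unless marked otherwise, and $\Delta(H)$ denotes the augmentation ideal of $\Z H$.

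A \emph{Lie filtration} of a ring $R$ is a chain of additive subgroups $R=R_0\supseteq R_1\supseteq\cdots$ with
\[
R_aR_b\subseteq R_{a+b},\qquad [R_a,R_b]\subseteq R_{a+b+1}.
\]
The ideals $R_a=R^{(a+1)}$ form one (see \cite{PS75}). For a weighted group $H$, let $F_a$ be the span of the monomials of weight at least $a$. Since $H$ is finite, $F_0=\Z H$ and $F_1=\Delta(H)$. By the Leibniz and Jacobi identities, the $F_a$ form a Lie filtration as well.

The formula
\begin{equation}\label{two}
[k\otimes r,k'\otimes r']=[k,k']\otimes rr'+k'k\otimes[r,r']
\end{equation}
shows that Lie filtrations of $K$ and $R$ give a Lie filtration $\sum_{j+m=a}K_j\otimes R_m$ $(a\ge 0)$ of $K\otimes R$. Here $K_j\otimes R_m$ stands for its image in $K\otimes R$.

\begin{lemma}\label{tensor}
Let $K$ and $R$ be rings with Lie filtrations, and let all commutators in $K$ be central. Then
\[
(K\otimes R)^{[n]}\subseteq\sum_{j+m=n-1,\ j\le m+1}K_j\otimes R_m .
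\]
\end{lemma}

\begin{proof}
The right-hand side is an ideal, so it suffices to prove the following. Every commutator of length $n$ is a sum of elements $k\otimes r$ with $k\in K_j$, $r\in R_m$ and $j+m=n-1$, where either $j\le m$, or $j=m+1$ and $k$ is central.

This is trivial for $n=1$. Apply (\ref{two}) to such an element. The second summand has type $(j,m+1)$, and $j\le m+1$. The first summand is zero if $k$ is central. Otherwise it has type $(j+1,m)$ with $j+1\le m+1$, and $[k,k']$ is central. This gives the induction step.
\end{proof}

The ring in the next lemma comes from the model of Feigin and Shoikhet \cite{FS07}; see also \cite{BEJKL12}.

\begin{lemma}\label{ringK}
Let $Y$ be a finite ordered set. There is a ring $K$ generated by $Y$ in which all commutators are central, all words with a repeated letter are zero, and the elements
\begin{equation}\label{basis}
y_1\cdots y_a\,[y'_1,y'_2]\cdots[y'_{2l-1},y'_{2l}]\qquad (y_1<\dots<y_a,\quad y'_1<\dots<y'_{2l})
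\end{equation}
with distinct letters from $Y$ form a $\Z$-basis. The product $[y'_1,y'_2]\cdots[y'_{2l-1},y'_{2l}]$ is alternating in its letters. The spans $K_j$ of the elements (\ref{basis}) with $l\ge j$ form a Lie filtration.
\end{lemma}

\begin{proof}
Take the polynomial differential forms over $\Q$ in the variables $y\in Y$, modulo the $d$-stable ideal generated by all $y^2$ and $y\,dy$. On forms of even degree put $f*g=fg+\frac12df\,dg$. This product is associative, because both bracketings of $f*g*h$ give
\[
fgh+\tfrac12(f\,dg\,dh+g\,df\,dh+h\,df\,dg).
\]
The commutator of $f$ and $g$ is the closed, hence central, form $df\,dg$.

Let $K$ be the subring generated by $Y$ under $*$. Words with a repeated letter vanish by homogeneity. Reordering words shows that the elements (\ref{basis}) span $K$. The component of lowest form degree in (\ref{basis}) is $y_1\cdots y_a\,dy'_1\cdots dy'_{2l}$. Hence these elements are independent, and $K_j$ consists of the elements of $K$ without components of form degree less than $2j$. The last assertion follows.
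\end{proof}

Next we use polynomial sequences in a group, a device that goes back to Lazard \cite{Lazard54}. Let $H$ be a weighted $p$-group. The functions
\[
f_{ij}\colon\Z\to H,\qquad f_{ij}(t)=h_i^{\binom tj}\qquad(0\le j\le\nu_i)
\]
have a common period $Q$ which is a power of $p$. Regard them as elements of the wreath product $H\wr\langle\sigma\rangle$, where $\sigma$ has order $Q$ and $(\sigma^{-1}f\sigma)(t)=f(t+1)$. Let $W(H)$ be the finite $p$-group generated by $\sigma$ and all $f_{ij}$. It contains $H$ as the group of constant functions, with $f_{i0}=h_i$. We have
\begin{equation}\label{shift}
(f_{ij},\sigma)=f_{i,j-1}\quad(j\ge 1),\qquad\text{and so}\qquad f_{ij}\in\gamma_{\nu_i-j+1}\bigl(W(H)\bigr)\quad(j\ge 0).
\end{equation}

\begin{lemma}\label{hat}
Let $B$ be a finite ring with a Lie filtration, and let $g_i\in 1+B_{\nu_i}$ $(\nu_i\ge 1)$ be finitely many units generating a $p$-group. Then there are a finite ring $\widehat B\supseteq B$ with a Lie filtration, a $p$-group $W$ of units of $\widehat B$ and a $B$-linear projection $\pi_1\colon\widehat B\to B$ such that
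\[
g_i\in\gamma_{\nu_i+1}(W),\qquad\pi_1(\widehat B_a)\subseteq B_a ,
\]
and the centre of $B$ is central in $\widehat B$.
\end{lemma}

\begin{proof}
Let $\sigma$, $Q$, $f_{ij}$ be as above for the group generated by the $g_i$. For $f\colon\Z/Q\to B$ put $\partial f(t)=f(t+1)-f(t)$. Let $\Phi_a$ be the set of those $f$ for which $\partial^mf$ takes values in $B_{a+m}$ for every $m\ge 0$. The Leibniz rule for differences, applied to the product and to the commutator, shows that the $\Phi_a$ form a Lie filtration of the ring $\Phi_0$. This ring contains $B$ as the constants.

The shift preserves $\Phi_a$ and acts trivially on $\Phi_a/\Phi_{a+1}$. Therefore the groups $\widehat B_a=\bigoplus_k\Phi_a\sigma^k$ form a Lie filtration of the skew group ring $\widehat B=\bigoplus_k\Phi_0\sigma^k$. Put $\pi_1\bigl(\sum_kf_k\sigma^k\bigr)=f_0(0)$.

For $t\ge 0$ we have
\[
f_{ij}(t)=\sum_{r\ge 0}\binom{\binom tj}{r}(g_i-1)^r .
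\]
The $r$-th coefficient is an integer-valued polynomial in $t$ of degree at most $r\nu_i$. So $\partial^m$ kills the terms with $r\nu_i<m$, and the other terms lie in $B_m$. Thus $f_{ij}\in\Phi_0$. By (\ref{shift}), the group $W$ generated by $\sigma$ and the $f_{ij}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $S=\{i\mid\nu_i\text{ is odd}\}$. Let $K$ be the ring of Lemma \ref{ringK} for the lexicographically ordered set $Y=\{y_{ij}\mid i\in S,\ 0\le j\le\nu_i\}$, and let $E=K\otimes K$. For $i\in S$ put
\[
v_{i0}=y_{i0}\otimes 1,\qquad v_{ij}=y_{ij}\otimes y_{ij}\quad(0<j<\nu_i),\qquad v_{i\nu_i}=y_{i\nu_i}\otimes 1 .
\]
Repeated use of (\ref{two}) shows that $\theta_i=[v_{i0},\dots,v_{i\nu_i}]$ is the central element
\[
\theta_i=[y_{i0},y_{i1}]\cdots[y_{i,\nu_i-1},y_{i\nu_i}]\otimes[y_{i1},y_{i2}]\cdots[y_{i,\nu_i-2},y_{i,\nu_i-1}] .
\]
Its square is zero. If every product containing $u$ twice or $v$ twice vanishes, then $(1+u,1+v)=1+[u,v]$. Hence
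\begin{equation}\label{theta}
(1+v_{i0},\dots,1+v_{i\nu_i})=1+\theta_i .
\end{equation}
For $i\notin S$ put $\theta_i=0$.

The products $\theta_U=\prod_{i\in U}\theta_i$ $(U\subseteq S)$ belong to the basis of $E$ obtained from (\ref{basis}). They span a central subring $\Theta$. Let $\pi_2\colon E\to\Theta$ be the projection along the other basis elements. Multiplication by $\theta_i$ sends each of those other elements to zero or, up to sign, to another of them. So $\pi_2$ is $\Theta$-linear. Also, $\pi_2(K_j\otimes K_l)$ is spanned by the $\theta_U$ with
\begin{equation}\label{ineq1}
\sum_{i\in U}(\nu_i+1)\ge 2j,\qquad\sum_{i\in U}(\nu_i-1)\ge 2l .
\end{equation}

Choose a power $q>1$ of $p$ with $q\varphi=0$, and put
\[
B=(\Z/q)H\otimes\Theta,\qquad g_i=h_i(1-\theta_i).
\]
The $g_i$ generate a $p$-group, and together with $\Theta$ they generate the ring $B$. For a monomial $\mu$, let $\mu(g)\in B$ be the result of replacing each $c_i$ by $g_i-1$. Let $B_a$ be the $\Theta$-span of all $\mu(g)$ with $\mu$ of weight at least $a$. This is a Lie filtration, so Lemma \ref{hat} provides $\widehat B$, $W$ and $\pi_1$. Define
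\[
A=E\otimes_\Theta\widehat B,\qquad\pi\colon A\to B,\quad\pi(e\otimes b)=\pi_2(e)\pi_1(b).
\]
The ring $A$ is finite. The composite $B\to A\to B$ is the identity, so $H\subseteq B\subseteq A$.

Let $G$ be the group of units of $A$ generated by the images of $W$ and of all $1+v_{ij}$. The latter generate a $p$-group, because the $v_{ij}$ lie in a nilpotent ideal of $E/qE$, and they commute with $W$. Hence $G$ is a finite $p$-group. By (\ref{theta}), $h_i=g_i(1+\theta_i)\in\gamma_{\nu_i+1}(G)$. This proves i).

Let $c_U$ be the product of the $c_i$ $(i\in U)$ in increasing order. Define an additive map $\psi$ on $B$ by $\psi(c\,\theta_U)=\varphi(c\,c_U)$ for $c\in(\Z/q)H$. It extends $\varphi$, and the natural map $\Z G\to A$ sends $\Z G^{[n]}$ into $A^{[n]}$. Thus ii) will follow from $\psi\pi(A^{[n]})=0$.

The ring $A$ is a quotient of $K\otimes(K\otimes\widehat B)$. By Lemma \ref{tensor}, $\pi(A^{[n]})$ lies in the sum of the groups $B_a\theta_U$ for which there are $j,l\ge 0$ satisfying (\ref{ineq1}) and
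\begin{equation}\label{ineq2}
j+l+a=n-1,\qquad j\le l+a+1 .
\end{equation}
Enlarging $U$ preserves (\ref{ineq1}). So it is enough to show that $\psi(\mu(g)\theta_U)=0$ for such $a$ and $U$ and for every monomial $\mu$ of weight at least $a$. Adding the inequalities (\ref{ineq1}), we see that $\mu c_U$ has weight at least $n-1$.

Suppose that $\mu=1$. Then $a=0$, and (\ref{ineq2}) gives $2l\ge n-2$. By (\ref{ineq1}), $c_U$ violates (\ref{exc}). Hence $\psi(\theta_U)=\varphi(c_U)=0$.

Suppose that $\mu\ne 1$. Expand $\mu(g)\theta_U$ using
\[
g_i-1=c_i-\theta_i-c_i\theta_i,\qquad[g_{i_1},\dots,g_{i_k}]=[c_{i_1},\dots,c_{i_k}]\prod_{s=1}^k(1-\theta_{i_s})\quad(k\ge 2).
\]
On each non-zero term, $\psi$ takes a value $\pm\varphi(\mu')$. Here $\mu'$ is a monomial of weight at least $n-1$ which has the same commutator factors as $\mu$ and contains every $c_i$ at least as often as $\mu c_U$ does. All these values vanish unless $\mu c_U$ is a product of distinct $c_i$ with $i\in S$.

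In that remaining case, the terms involving some $c_i\theta_i$ still contribute $0$, since $\mu'$ then has a repeated index. For the other terms, $\mu'$ is a rearrangement of $\mu c_U$. Two rearrangements differ by a sum of monomials of larger weight with a commutator factor, so $\varphi(\mu')=\varphi(\mu c_U)$. If $\mu$ has $r\ge 1$ factors, the total is $(1-1)^r\varphi(\mu c_U)=0$.
\end{proof}

\begin{corollary}\label{cor}
In the situation of Theorem \ref{main3}, let $w\in H$ satisfy $w-1\in F_{m-1}$ and $\varphi(w-1)\ne 0$. Then $w\in D_{(m)}(G)$ and $w\notin D_{[n]}(G)$.
\end{corollary}

\begin{proof}
By i) and (\ref{chain}), $c_i\in\Z G^{(\nu_i+1)}$. The ideals $\Z G^{(a+1)}$ form a Lie filtration, so $F_{m-1}\subseteq\Z G^{(m)}$. The second assertion follows from ii).
\end{proof}

We turn to the group of class $2$ on which Theorem \ref{main1} rests. Fix $n\ge 7$ and a power $T$ of $2$ with $T\ge 24n$. Indices $i,j,l$ in this construction run over $1,2,3$. Put
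\[
\rho=2T,\qquad m_i=\rho^{2i+1},\qquad a_{ij}=-a_{ji}=\rho^{i+j+4}\quad(i<j),\qquad a_{ii}=0 .
\]
Let $M$ be the abelian group generated by six elements $x_i,y_i$ subject to $\rho^{11}M=0$ and to the relations $r_j=0$, where
\[
r_j=T\Bigl(\sum_la_{jl}x_l-m_jy_j\Bigr).
\]
Put $\xi_i=Tm_ix_i$ and $u_i=Ty_i$.

\begin{lemma}\label{form}
There is a bilinear form $b\colon M\times M\to\Q/\Z$ such that

i) $b(x_i,x_j)=1/(2T^2a_{ij})$ for $i<j$, and $b(x_i,x_j)=0$ for $i\ge j$;

ii) $b(\xi_2,u_2)=b(u_2,\xi_2)=\frac12$, and $b$ vanishes on all other pairs of the elements $\xi_i,u_j$.
\end{lemma}

\begin{proof}
Consider the rational numbers
\[
s_{ij}=\sum_{l>i}\frac{a_{jl}}{a_{il}},\qquad s'_{ij}=\sum_{l<i}\frac{a_{jl}}{a_{li}} .
\]
We have $s_{ii}=3-i$ and $s'_{ii}=1-i$. For $i\ne j$ only the third index $l$ can contribute, so $s_{ij},s'_{ij}\in\{0,\pm\rho^{j-i}\}$. On the free abelian group with basis $x_i,y_i$ define $b$ by i), by
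\[
b(x_i,y_j)=\frac{s_{ij}}{2T^2m_j},\qquad b(y_j,x_i)=\frac{s'_{ij}}{2T^2m_j}\qquad(i\ge j),
\]
and by zero on all remaining pairs of basis elements. All values are killed by $\rho^{11}$.

For $i<j$ the value $b(\xi_i,\xi_j)=\rho^{i+j-2}/2$ is zero in $\Q/\Z$. For $i\ge j$ we have
\[
b(\xi_i,u_j)=\tfrac12s_{ij}\rho^{2(i-j)},\qquad b(u_j,\xi_i)=\tfrac12s'_{ij}\rho^{2(i-j)} .
\]
These are zero unless $i=j=2$, when both equal $\frac12$. The other values in ii) are zero by definition.

It remains to check the relations $r_j$. We have $b(x_i,r_j)=s_{ij}/\rho-Tm_jb(x_i,y_j)$. For $i\ge j$ the two terms cancel, and for $i<j$ each is zero in $\Q/\Z$. Next, $\rho m_l$ divides $a_{jl}$, so
\[
b(r_j,y_i)=\sum_lTa_{jl}\,b(x_l,y_i)=\sum_l\frac{a_{jl}}{\rho m_l}\cdot 2b(\xi_l,u_i)=0 .
\]
The same computations with $s'_{ij}$ give $b(r_j,x_i)=b(y_i,r_j)=0$. Thus $b$ descends to $M$.
\end{proof}

Let $Z=\rho^{-11}\Z/\Z$. Let $H$ be the set $M\times Z$ with the multiplication
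\[
(v,\zeta)(v',\zeta')=\bigl(v+v',\ \zeta+\zeta'+b(v,v')\bigr).
\]
This is a finite $2$-group with central subgroup $Z$. The commutator of $(v,\zeta)$ and $(v',\zeta')$ is the element $b(v,v')-b(v',v)$ of $Z$. From now on $x_i,y_i$ denote $(x_i,0),(y_i,0)\in H$, and $\xi_i=x_i^{Tm_i}$, $u_i=y_i^T$. By Lemma \ref{form}, the six elements $\xi_i,u_i$ commute with each other, and
\[
w=\prod_{i<j}(x_i,x_j)^{T^2a_{ij}}
\]
is the non-trivial element $\frac12+\frac12+\frac12=\frac12$ of $Z$. Let $z$ generate $Z$. We make $H$ a weighted group as follows:
\begin{equation}\label{weights}
\begin{array}{c|cccc}
\text{generator}&x_i,\ y_i&\xi_i&u_i&z\\ \hline
\text{weight}&1&3&n-4&n-2
\end{array}
\end{equation}

\begin{lemma}\label{identity}
The element $w-1$ lies in the ideal of $\Z H$ generated by
\[
J=\Delta(Z)\Delta(H)+\Delta(H)^{6n}
\]
and the three products $(\xi_i-1)(u_i-1)$.
\end{lemma}

\begin{proof}
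Put $k=6n$ and $\bar\Delta=\Delta(H/Z)/\Delta(H/Z)^k$. This commutative ring without identity has order a power of $2$, so it is a module over the localization $\Z_{(2)}$. Since $T\ge 4k$, the element
\[
L(X)=T\log(1+X)=\sum_{0<j<k}(-1)^{j-1}\frac TjX^j
\]
of $\Q[X]/(X^k)$ has its coefficients in $4\Z_{(2)}$. Therefore, in the identity
\[
(1+X)^T-1=\exp L-1=L\cdot\Bigl(1+\frac L{2!}+\frac{L^2}{3!}+\cdots\Bigr)
\]
the last factor is a unit of $\Z_{(2)}[X]/(X^k)$. Also $L(X+Y+XY)\equiv L(X)+L(Y)$ modulo $(X,Y)^k$. It follows that $\lambda(g)=L(g-1)$ defines a homomorphism from $H$ to the additive group of $\bar\Delta$, that $\lambda(g)$ lies in the ideal generated by the image of $g^T-1$, and that $\lambda(g)\equiv T(g-1)$ modulo $\bar\Delta^2$. In particular, $\lambda(g)=0$ whenever $g^T\in Z$. The relations $r_i=0$ now give
\begin{equation}\label{logrel}
\sum_ja_{ij}\lambda(x_j)=m_i\lambda(y_i).
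\end{equation}

Since $Z$ is central, multiplication in $\Delta(H)$ induces a biadditive map $\langle\ ,\ \rangle\colon\bar\Delta\times\bar\Delta\to\Z H/J$. For $g,h\in H$ we have, in $\Z H/J$,
\[
\langle g-1,h-1\rangle-\langle h-1,g-1\rangle=hg\bigl((g,h)-1\bigr)=(g,h)-1 .
\]
The right-hand side is additive in $g$ and in $h$. So $\langle u,v\rangle-\langle v,u\rangle$ depends only on $u$ and $v$ modulo $\bar\Delta^2$. Using this and (\ref{logrel}), we obtain in $\Z H/J$
\begin{align*}
w-1&=\sum_{i<j}a_{ij}T^2\bigl((x_i,x_j)-1\bigr)=\sum_{i,j}a_{ij}\langle\lambda(x_i),\lambda(x_j)\rangle\\
&=\sum_i\langle\lambda(x_i),m_i\lambda(y_i)\rangle=\sum_i\langle\lambda(x_i^{m_i}),\lambda(y_i)\rangle .
\end{align*}
Finally, $\lambda(x_i^{m_i})$ has a representative in $\Z H(\xi_i-1)$, and $\lambda(y_i)$ has one in $(u_i-1)\Z H$.
\end{proof}

\begin{lemma}\label{first}
Let $W=W(H)$ for the weights (\ref{weights}). Then $\gamma_n(W)=1$ and $w\in D_{[n]}(W)$.
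\end{lemma}

\begin{proof}
In this proof $h_i$ runs over all generators in (\ref{weights}). For $m\ge 1$, let $W_m$ be generated by the $f_{ij}$ with $j\le\nu_i+1-m$. Then $W_n=1$. Take such a generator $f_{ij}$ of $W_m$. By (\ref{shift}), $(f_{ij},\sigma)\in W_{m+1}$.

The commutator $(f_{ij},f_{lr})$ is the function $t\mapsto(h_i,h_l)^{\binom tj\binom tr}$. If it is non-trivial, then one of $h_i,h_l$ has weight $1$ and neither is $z$, so $\nu_i+\nu_l\le n-3$. The exponent is then an integer-valued polynomial of degree $j+r\le n-2-m$. It is an integer combination of the $\binom ts$ with $s\le n-2-m$, and $z$ has weight $n-2$. Hence $(f_{ij},f_{lr})\in W_{m+1}$.

Consequently all $W_m$ are normal and $(W_m,W)\subseteq W_{m+1}$. As $W=\langle W_1,\sigma\rangle$, the group $W/W_2$ is abelian. Thus $\gamma_n(W)\subseteq W_n=1$.

Let $L_m$ be the additive span of the commutators of length $m$ in $\Z W$, with $L_1=\Z W$. We have $g^{-1}vg-v=[g^{-1},vg]$, so conjugation by $g\in W$ is trivial on $L_1/L_2$. By multilinearity it is trivial on every $L_m/L_{m+1}$. Thus, in the conjugation module, $\Delta(W)^a$ maps $L_m$ into $L_{m+a}$. Since $g-1\in\Delta(W)^a$ for $g\in\gamma_a(W)$, we get
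\[
g^{-1}vg-v\in L_{m+a}\qquad\bigl(v\in L_m,\ g\in\gamma_a(W)\bigr).
\]
By (\ref{shift}), the element $f_{i1}\in\gamma_{\nu_i}(W)$ conjugates $\sigma^{-1}$ to $h_i\sigma^{-1}$. It centralizes every $h_l$ that commutes with $h_i$. Start from $v=\sigma^{-1}$ and apply the last formula repeatedly. For pairwise commuting $h_{i_1},\dots,h_{i_r}$, repetitions allowed, this gives
\[
c_{i_1}\cdots c_{i_r}\sigma^{-1}\in L_{1+\nu_{i_1}+\dots+\nu_{i_r}} .
\]
Hence $\Z W^{[n]}$ contains $\Delta(Z)\Delta(H)$, the three products in Lemma \ref{identity}, and all powers $c_i^{\,n-1}$.

Modulo $\Delta(Z)\Delta(H)$, the ideal $\Delta(H)^{6n}$ is spanned by products of at least $6n$ factors taken from the six elements $x_j-1,y_j-1$, and the order of the factors is irrelevant. In each product some factor occurs at least $n$ times. So $\Delta(H)^{6n}\subseteq\Z W^{[n]}$, and Lemma \ref{identity} gives $w\in D_{[n]}(W)$.
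\end{proof}

Extend the function $\varphi(v,\zeta)=\zeta$ on $H$ additively to $\Z H$. Then $\varphi(w-1)=\frac12$.

\begin{lemma}\label{values}
The map $\varphi$ takes the value $\frac12$ on $(\xi_2-1)(u_2-1)$ and on $(u_2-1)(\xi_2-1)$. It vanishes on every other monomial of weight at least $n-1$.
\end{lemma}

\begin{proof}
For $g=(v,\zeta)$ and $g'=(v',\zeta')$ we have $\varphi\bigl((g-1)(g'-1)\bigr)=b(v,v')$. Hence $\varphi$ kills $\Delta(H)^3$ and $\Delta(Z)\Delta(H)$. Monomials with at most one letter have weight at most $n-2$. So do the two-letter monomials that involve a generator of weight $1$ and do not involve $z$. What is left are the products and commutators of two of the elements $\xi_i-1,u_j-1$. Lemma \ref{form} ii) gives their values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We first find a finite $2$-group $G_0$ with $D_{[n]}(G_0)\ne D_{(n)}(G_0)$. The argument depends on the parity of $n$.

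Case 1. Let $n$ be odd. The weights $3$ and $n-4$ are odd and $2+(n-5)=n-3$. So the two monomials in Lemma \ref{values} are $n$-exceptional, and Theorem \ref{main3} applies to $H$ and $\varphi$. By Lemma \ref{identity}, $w-1\in F_{n-1}$. Corollary \ref{cor} provides $G_0$.

Case 2. Let $n\ge 8$ be even. Now those two monomials are not exceptional. We enlarge $H$ so as to exchange them for a product of three factors. Put $\delta=2^n$ and $e=\delta^{n+2}$, and take $T=\delta(2e^2)^n$. Let $P=\langle\alpha\rangle\times\langle\beta\rangle$, where $\alpha$ has order $2e^2$ and $\beta$ has order $e^2$.

Make $H^+=H\times P$ a weighted group as follows. Keep the generators and weights (\ref{weights}), except that $\xi_2$ is replaced by $\xi^+=\xi_2\beta^e$ and $u_2$ by $u^+=u_2\alpha^e$. Add $\alpha$ and $\beta$ with weight $1$, and $\eta=\alpha^{e^2/2}$ with weight $n-3$. Define additive maps to $\Q/\Z$ by
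\[
\chi(\alpha^r\beta^s)=\binom r2\frac s{e^2},\qquad\varphi^+(hg)=\varphi(h)+\chi(g)\quad(h\in H,\ g\in P).
\]
The value of $\varphi^+$ on a monomial is the sum of the values of $\varphi$ and $\chi$ on its projections to $\Z H$ and $\Z P$. The first summand is given by Lemma \ref{values}. The second can be non-zero only for projections of the two kinds
\[
\chi\bigl((\alpha^r-1)(\beta^s-1)\bigr)=\binom r2\frac s{e^2},\qquad\chi\bigl((\alpha^r-1)(\alpha^{r'}-1)(\beta^s-1)\bigr)=\frac{rr's}{e^2}.
\]
Here $r,r'$ take the values $1,e,e^2/2$, which correspond to the weights $1,n-4,n-3$. The exponent $s$ takes the values $1,e$, which correspond to the weights $1,3$.

A monomial of the first kind has weight at least $n-1$ only if $(r,s)=(e^2/2,e)$ or $(e,e)$. For the former pair the value is $0$. For the latter it is $\frac12$, which cancels the value $\frac12$ from Lemma \ref{values}.

For the second kind, with $r\le r'$, the value is non-zero only if $(r,r',s)$ is one of
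\[
(1,1,1),\qquad(1,1,e),\qquad(1,e,1),\qquad(1,e^2/2,1).
\]
The corresponding weights are $3$, $5$, $n-2$ and $n-1$. In the last case the monomial is a product of $\alpha-1$, $\eta-1$ and $\beta-1$. It is $n$-exceptional because $n-3$ is odd. Thus Theorem \ref{main3} applies to $H^+$ and $\varphi^+$, and $\varphi^+(w-1)=\frac12$.

Let $F$ be the ideal $F_{n-1}$ of $\Z H^+$. To apply Corollary \ref{cor} we need $w-1\in F$. By Lemma \ref{identity}, it suffices to show that $(\xi_2-1)(u_2-1)\in F$. All congruences below are modulo $F$. We use the inclusion $\Delta(H^+)^{n-1}\subseteq F$ and the fact that $m/\delta$ divides $\binom mj$ when $m\ge\delta$ is a power of $2$ and $1\le j\le n$.

Put $I=\Delta(P)$. Then $(2e^2)^nI\subseteq I^n$, so $(g^T-1)I\subseteq F$ for all $g\in H$. Both $\xi_2$ and $u_2$ are $T$-th powers in $H$. Therefore
\begin{equation}\label{split}
0\equiv(\xi^+-1)(u^+-1)\equiv(\xi_2-1)(u_2-1)+(\alpha^e-1)(\beta^e-1),
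\end{equation}
and also $(\alpha^e-1)I^3\subseteq(u^+-1)I^3+F=F$.

Write $X=\alpha-1$ and $Y=\beta-1$. Expanding $\alpha^e-1$ in the last inclusion gives $\delta eXI^j\subseteq eXI^{j+1}+F$ for $j\ge 3$. After $n$ steps we get
\[
(e^2/\delta^2)XI^3=\delta^neXI^3\subseteq F .
\]
Hence all terms of degree at least $4$ may be dropped from the following binomial expansions:
\begin{gather*}
0\equiv(\eta-1)XY\equiv\tfrac{e^2}2X^2Y,\qquad 0\equiv(\eta-1)Y^2\equiv\tfrac{e^2}2XY^2,\\
0=X(\beta^{e^2}-1)\equiv e^2XY+\tfrac{e^2}2(e^2-1)XY^2\equiv e^2XY,\\
(\alpha^e-1)(\beta^e-1)\equiv e^2XY+\tfrac{e^2}2(e-1)(X^2Y+XY^2)\equiv 0 .
\end{gather*}
By (\ref{split}), $(\xi_2-1)(u_2-1)\in F$. Corollary \ref{cor} again provides $G_0$.

In either case put $G=W(H)\times G_0$. The three series in (\ref{chain}) are respected by homomorphisms, and both factors are retracts of $G$. So the first inclusion is strict by Lemma \ref{first}, and the second by the choice of $G_0$.
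\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $V$ be the free abelian group with basis $\mathcal X=\{x,y,z_1,\dots,z_p\}$, and put $z=x+y$. We work in the tensor ring of $V$. By Jacobson's formula there is a homogeneous Lie polynomial $\ell$ of degree $p$ in $x,y$, with integer coefficients, such that $\ell\equiv z^p-x^p-y^p\pmod p$. Let $\mathcal T$ consist of the following $p$-tuples:
\begin{gather*}
(x,\dots,x),\qquad(y,\dots,y),\qquad(pv_1,v_2,\dots,v_p)\quad\text{with all }v_j\in\{x,y\},\\
(z_1,\dots,z_{i-1},z-z_i,z,\dots,z)\quad(1\le i\le p),\qquad\tau_0=(z_1,\dots,z_p).
\end{gather*}
The products of the tuples in the second row add up to $z^p$. So $\ell$ is an integer combination of the products of the tuples in $\mathcal T$.

Define an additive map $\lambda\colon V^{\otimes p}\to\Z$ on words in $\mathcal X$ as follows. If some $z_i$ is repeated, the value is $0$. Otherwise replace every $z_i$ by $x+y$ and take the coefficient of $x^{p-1}y$. Then $\lambda(\ell)\equiv 1\pmod p$. On the product of the entries of $\tau\in\mathcal T$, taken in any order, $\lambda$ equals $1$ if $\tau=\tau_0$ and is divisible by $p$ otherwise.

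Choose positive integers $\kappa$ and $k_{\tau j}$ $(\tau\in\mathcal T,\ 1\le j\le p)$ with the following property. For a collection of at most $p$ pairs $(\tau,j)$, repetitions allowed, the sum of the $k_{\tau j}$ equals $\kappa$ exactly when the collection is $(\tau,1),\dots,(\tau,p)$ for one $\tau$. To see that this is possible, consider the rational affine space given by the equations $\sum_jk_{\tau j}=1$ $(\tau\in\mathcal T)$. The sum over any other collection is not identically $1$ on this space. Take a positive rational point outside the finitely many resulting proper affine subspaces and clear denominators.

Let $C$ be the free associative $\Z/p^{\kappa+1}$-algebra on $\mathcal X$ modulo the words of length greater than $p$. Let $H$ now be the finite $p$-group generated by the units $1+v$ $(v\in\mathcal X)$. For $u=\sum_{v\in\mathcal X}n_vv\in V$ put $g(u)=\prod_v(1+v)^{n_v}$, in a fixed order. Writing $\Delta=\Delta(H)$, we have an additive map
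\[
\iota\colon V^{\otimes p}\to\Delta^p/\Delta^{p+1},\qquad v_1\cdots v_p\mapsto\bigl(g(v_1)-1\bigr)\cdots\bigl(g(v_p)-1\bigr).
\]
Define $\varphi\colon\Z H\to\Z/p^{\kappa+1}$ by mapping to $C$ and applying $\lambda$ to the component of degree $p$. Then $\varphi(\Delta^{p+1})=0$ and $\varphi\iota=\lambda$ modulo $p^{\kappa+1}$. Replacing ring commutators by group commutators in $p^\kappa\ell$ gives $w\in\gamma_p(H)$ such that $w-1$ represents $\iota(p^\kappa\ell)$. Hence $\varphi(w-1)\ne 0$.

Let $n$ be large and odd, and put $N=n+p-3$. Write
\[
N=p\nu+4p^2\kappa+\varepsilon,\qquad\nu\text{ odd},\quad 0\le\varepsilon<2p .
\]
Then $\varepsilon$ is even. Give each generator $1+v$ the weight $\nu$, and say that it has exponent $0$. For $\tau=(v_1,\dots,v_p)\in\mathcal T$ add the generators $h_{\tau j}=g(p^{k_{\tau j}}v_j)$, of exponent $k_{\tau j}$. Give $h_{\tau j}$ the weight $\nu+4p^2k_{\tau j}$, increased by $\varepsilon$ if $j=1$. All weights are odd.

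The monomial $(h_{\tau 1}-1)\cdots(h_{\tau p}-1)$ has weight $N$ and represents $\iota(p^\kappa v_1\cdots v_p)$. For large $n$ we also have $\Delta^{p+1}\subseteq F_{(p+1)\nu}\subseteq F_N$. Therefore $w-1\in F_N$.

Let $\mu$ be a monomial of weight at least $n-1=N-p+2$ with $\varphi(\mu)\ne 0$. It has at most $p$ letters. With fewer than $p$ letters its weight would be at most $(p-1)(\nu+4p^2\kappa+2p)$, which is less than $n-1$ for large $n$. So it has exactly $p$ letters; let $k$ be the sum of their exponents. If $k>\kappa$ then $\varphi(\mu)=0$. If $k<\kappa$ then the weight is at most
\[
p\nu+4p^2(\kappa-1)+2p^2\le N-2p^2<n-1 .
\]
Thus $k=\kappa$, and the letters come from $h_{\tau 1},\dots,h_{\tau p}$ for a single $\tau$. The properties of $\lambda$ force $\tau=\tau_0$. They also exclude a commutator factor, since all orderings of these letters have the same value. Finally, $N-p=n-3$, so $\mu$ is $n$-exceptional.

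By Theorem \ref{main3} and Corollary \ref{cor}, there is a finite $p$-group $G$ with $w\in D_{(n+p-2)}(G)$ and $w\notin D_{[n]}(G)$.
\end{proof}

\bigskip
\noindent
\textbf{Remarks.}
1. The bound (\ref{exc}) cannot be relaxed. In every ring $A^{[m]}A^{[m']}\subseteq A^{[m+m'-2]}$ (Latyshev; Gupta and Levin \cite{GL83}). So a product $c_{i_1}\cdots c_{i_r}$ violating (\ref{exc}) lies in $\Z G^{[n]}$ for every group $G$ with property i) of Theorem \ref{main3}.

2. Theorem \ref{main1} can be read as a statement about units. For $n\ge 7$, the finite $2$-group $G/D_{[n]}(G)$ is a group of units of a ring with $A^{[n]}=0$, but of no ring with $A^{(n)}=0$. The group $W(H)$ of Lemma \ref{first} has class at most $n-1$, but it does not embed in the units of any ring with $A^{[n]}=0$. By Theorem \ref{sandling}, neither can happen for $n\le 6$.

3. For odd $p$ we have not determined the least $n$ at which the two series can differ in a finite $p$-group.

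\end{document}
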